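\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\cl}{cl}
\newcommand{\caqe}{\ensuremath{\mathsf{CAQE}^{\mathsf{Core}}}}
\newcommand{\farpr}{\ensuremath{\forall\mathsf{Red{+}Res}}}
\newcommand{\qresnp}{\ensuremath{\mathsf{Q}^{\mathsf{NP}}\text{-}\mathsf{Res}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\Sl}{\mathcal{S}}

\title{QCDCL and the Core Procedure of CAQE:\\ A Simulation for All Quantifier Prefixes and its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
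\maketitle

\begin{abstract}
B\"ohm and Beyersdorff recently formalised the core of the QBF solver CAQE as a proof system \caqe. They showed that QCDCL simulates it on false $\Sigma_3^b$ formulas, after preprocessing and with propositional CDCL steps discounted. We prove this simulation for all quantifier prefixes. It uses at most one counted trail per universal slice, which is optimal. The preprocessing can be dropped if the discounted steps may propagate variables of inner blocks. Both the preprocessing and the discount can be dropped if the SAT calls of CAQE are charged by their resolution complexity without auxiliary variables.

We also prove three exponential limits. The simulation does not extend to true formulas, to the calculus \farpr, or, when nothing is discounted, to SAT refutations that use the auxiliary variables of CAQE. The last separation also shows that \farpr{} does not simulate \caqe{} without NP oracles, which answers a question of B\"ohm and Beyersdorff.
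\end{abstract}

\section{Introduction}

Solvers for quantified Boolean formulas (QBF) follow several quite different designs. Two of the most important are quantified conflict-driven clause learning (QCDCL)~\cite{ZM02} and clausal abstraction, implemented in CAQE~\cite{RT15} and closely related to clause selection~\cite{JM15sel}. QCDCL searches through partial assignments and learns from conflicts. CAQE runs a SAT solver on each quantifier block and passes sets of clauses between the blocks.

Proof complexity compares such algorithms by regarding their runs as proofs. The resulting proof system for QCDCL is incomparable to Q-resolution~\cite{BB23}. For clausal abstraction, Tentrup~\cite{Ten17} introduced the calculus \farpr{} and proved it equivalent to level-ordered Q-resolution. B\"ohm and Beyersdorff~\cite{BB26} then defined the tighter system \caqe. It models the basic algorithm, without failed assumptions and without reuse of refinements. Its proofs consist of \emph{slices}, which record the recursive calls.

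The main result of~\cite{BB26} turns a \caqe{} refutation $\kappa$ into a QCDCL refutation with at most $|\kappa|$ counted trails. It comes with three restrictions: the prefix is $\exists X\forall U\exists T$, the formula is preprocessed to have the XT-property, and propositional CDCL steps are not counted. The proof uses decision lists whose size is bounded by $|\kappa|^m$ for $m$ alternations. For this reason the second simulation in~\cite{BB26}, by Q-resolution with an NP oracle (\qresnp), requires bounded alternation.

\paragraph{Our results.}
We address all three restrictions with one construction (Theorem~\ref{thm:main}). It applies to every false QCNF, with any number of alternations, and to dag-like refutations $\kappa$.
\begin{enumerate}[label=(\alph*)]
\item \emph{All prefixes.} In exactly the measure of~\cite{BB26}, QCDCL simulates \caqe{} once their preprocessing is applied to each universal block (Corollary~\ref{cor:guard}). We need at most one counted trail for each universal slice of $\kappa$, and this bound is attained (Theorem~\ref{thm:trap}).
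\item \emph{No preprocessing.} The same bound holds for the unchanged formula if a discounted step may also propagate existential variables of inner blocks.
\item \emph{No preprocessing and no discount.} Suppose that the unsatisfiable SAT calls of $\kappa$, written without auxiliary variables, have resolution refutations of length $s$. Then the unchanged formula has a QCDCL refutation of total size at most $ns|\kappa|$, where $n$ is the number of variables.
\end{enumerate}
We also obtain a linear simulation of \caqe{} by \qresnp{} on all prefixes (Proposition~\ref{prop:qres}). After a stronger preprocessing, QCDCL even simulates the oracle version of \farpr{} (Theorem~\ref{thm:sel}).

Three exponential separations limit further extensions. Without the stronger preprocessing, the simulation fails for \farpr, even on $\Sigma_3^b$ formulas with the XT-property (Theorem~\ref{thm:trap}). Statement (c) fails if the SAT refutations may use the auxiliary variables (Theorem~\ref{thm:aux}). The same formulas show that \farpr{} does not simulate \caqe{} without oracles, which was left open in~\cite[Section~4]{BB26}. Finally, there is no simulation on true formulas (Theorem~\ref{thm:true}).

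The measure in (b) is more liberal than that of~\cite{BB26}. Whether preprocessing can always be avoided in their measure remains open.

\paragraph{Relation to earlier work.}
We take two ideas from~\cite{BB26}: a slice must cover all optimal moves, and the outer part of a learned clause is a union of outer parts of input clauses. We add two ingredients. We aim only to make unit propagation exclude certain assignments, instead of learning prescribed clauses. We also treat the slices block by block from the inside out, which preserves the union structure for as long as it is needed. Within one block we adapt the simulation of resolution by CDCL~\cite{PD11,AFT11}. Discounting propositional reasoning in QBF proofs follows~\cite{BHP20}. The sources of the lower bound techniques are given in Section~\ref{sec:limits}.

\paragraph{Organisation.}
Section~\ref{sec:prelim} recalls the proof systems, and Section~\ref{sec:up} treats unit propagation and CDCL steps. Section~\ref{sec:sim} proves the simulation, and Section~\ref{sec:sel} adapts it to \farpr. Section~\ref{sec:limits} contains the separations, and Section~\ref{sec:concl} concludes.

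\section{Preliminaries}\label{sec:prelim}

Clauses, cubes and assignments are sets of literals. For a clause $C$, we write $\neg C$ for the assignment that falsifies exactly its literals, and $C|_V$ for its part over the variables $V$. The set of total assignments to $V$ is $\langle V\rangle$. Resolution refutations contain no tautologies, and their \emph{length} is their number of clauses.

Unless stated otherwise, we consider a QCNF
\[
\Phi=\forall U_0\,\exists X_1\,\forall U_1\ldots\exists X_m\,\forall U_m\,\exists X_{m+1}\cdot C_1\wedge\dots\wedge C_k
\]
with $n$ variables and no tautological clauses, where only $U_0$ may be empty. It is a $\Sigma_3^b$ formula if $m=1$ and $U_0=\emptyset$. The block $U_i$ has \emph{level} $2i$, and $X_i$ has level $2i-1$. We write $C^{\le q}$ for the part of $C$ of level at most $q$, and similarly $C^{<q}$ and $C^{\ge q}$. Let $\lambda(C)$ be the largest level of an existential literal of $C$, or $-1$ if there is none. Universal reduction yields $\red(C)=C^{\le\lambda(C)}$. For an assignment $\pi$ put
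\[
N(\pi):=\{r:\ \pi\text{ does not satisfy }C_r\}.
\]

Long-distance Q-resolution uses universal reduction and resolution over existential pivots. Apart from the pivot, the premises may clash only on universal variables right of the pivot. The system \qresnp~\cite{BBMP23} uses universal reduction and an oracle rule. This rule derives a non-tautological clause $C$ from any premises whose universal literals all occur in $C$ and whose existential parts together entail the existential part of $C$.

\paragraph{The system \caqe.}
We recall the definition from~\cite{BB26}, writing an assignment to the auxiliary variables $b_r$ as the set $P$ of indices that it sets to $1$. A slice belongs to a formula $\Psi$ that consists of the clauses $C_r$ with $r$ in some \emph{index set} $J$, cut down to a final part of the prefix. Let $QV$ be the first block of $\Psi$. For $P\subseteq J$, let $\Psi_P$ be the formula with index set $P$ that starts at the next block.

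If $V=X_{m+1}$, the slice is \emph{propositional} and has size $1$. It is a \emph{refutation slice} containing a resolution refutation of $\Psi$, or a \emph{verification slice} containing a satisfying assignment. Otherwise the slice has size $g\ge1$ and lists triples $(\alpha_h,P_h,\Sl_h)$ for $h=1,\dots,g$. Here $\alpha_h\in\langle V\rangle$, and $\Sl_h$ is a slice for $\Psi_{P_h}$.
\begin{itemize}
\item If $Q=\exists$, we require $J\cap N(\alpha_h)\subseteq P_h$, and $P_a\not\subseteq P_h$ for $a<h$. It is a refutation slice if all $\Sl_h$ are refutation slices and it contains a resolution refutation of
\begin{equation}\label{eq:call}
\bigwedge_{r\in J}(C_r|_V\vee b_r)\ \wedge\ \bigwedge_{h=1}^g\ \bigvee_{r\in P_h}\bar b_r.
\end{equation}
It is a verification slice if $\Sl_g$ is the only verification slice in the list.
\item If $Q=\forall$, we require $J\cap N(\alpha_h)=P_h$, and $P_h\not\subseteq P_a$ for $a<h$. It is a refutation slice if $\Sl_g$ is the only refutation slice in the list. It is a verification slice if all $\Sl_h$ are verification slices and it contains a resolution refutation of
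\begin{equation}\label{eq:call2}
\bigwedge_{r\in J}\ \bigwedge_{\ell\in C_r|_V}(\bar\ell\vee\bar b_r)\ \wedge\ \bigwedge_{h=1}^g\ \bigvee_{r\in J\setminus P_h}b_r.
\end{equation}
\end{itemize}
A refutation (verification) $\kappa$ of $\Phi$ is a dag of slices whose root is a refutation (verification) slice for $\Phi$. Its size $|\kappa|$ is the sum of the sizes of its slices. Its \emph{full size} also includes the lengths of the resolution refutations. We denote by $|\kappa|_\forall\le|\kappa|$ the number of slices with a universal first block.

For a non-propositional existential refutation slice $\Sl$, the SAT call without auxiliary variables is
\[
G(\Sl):=E_1\wedge\dots\wedge E_g,\qquad E_h:=\bigvee_{r\in P_h}C_r|_V,
\]
with tautologies omitted. It is unsatisfiable, since a model would extend to a model of~\eqref{eq:call} by making $b_r$ false exactly when $C_r|_V$ is true. For a propositional refutation slice, $G(\Sl)$ is its formula.

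\paragraph{The system \farpr.}
Lines have the form $P^q$, with $P\subseteq\{1,\dots,k\}$ and a level $q$~\cite{Ten17,BB26}. The axioms are the lines $\{r\}^{2m+1}$. The resolution rule derives $(P_1\cup\dots\cup P_g)^{2i}$ from $P_1^{2i+1},\dots,P_g^{2i+1}$ and a resolution refutation of $\bigwedge_h\bigvee_{r\in P_h}C_r|_{X_{i+1}}$. The reduction rule derives $P^{2i-1}$ from $P^{2i}$ if the clauses $C_r$ with $r\in P$ contain no complementary literals over $U_i$. A refutation ends with a line of level $-1$. The size counts the lines and the resolution refutations. In the oracle version it counts only the lines.

\paragraph{The system QCDCL.}
We use the same model as~\cite{BB26}. Let $C$ be a clause that is not satisfied by an assignment $\tau$. It is \emph{empty} under $\tau$ if $\red(C|_\tau)$ has no literal, and \emph{unit} if $\red(C|_\tau)$ has exactly one.

A \emph{trail} for the current formula is built literal by literal. If a clause is empty, the trail ends in a conflict. Otherwise, if there are unit clauses, the literal of one of them is propagated, and that clause is its \emph{antecedent}. Otherwise a variable of the leftmost block that is not fully assigned is decided.

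After a conflict, the conflict clause is resolved with the antecedents in reverse trail order, skipping those whose pivot is absent. This may stop at any point. The reduced result is \emph{learned}, that is, added to the current formula. These are long-distance Q-resolution derivations~\cite{BB23}. The next trail starts with an initial segment of the present one and continues by the same rules. Taking the empty segment is a \emph{restart}.

Cubes are treated dually and propagate universal literals. An initial cube must satisfy the matrix and be contained in a trail that assigns all variables. A refutation ends when the empty clause is learned, and a verification ends when the empty cube is learned. The size $|\iota|$ of a proof is the total length of its trails. Our upper bounds do not use cube learning, while our lower bounds allow it.

\section{Unit propagation and CDCL steps}\label{sec:up}

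Without preprocessing, variables of inner blocks may be propagated long before their block is reached. This can obstruct the learning of a prescribed clause.

\begin{example}
Suppose that a formula with prefix $\exists x,y\,\forall u\,\exists t$ contains $x\vee t$ and $y\vee\bar t$. We cannot learn $x\vee y$ by deciding $\bar x$ and $\bar y$, because either decision propagates the opposite of the other. However, propagation already excludes the assignment $\{\bar x,\bar y\}$, and this is all we shall need.
\end{example}

\begin{definition}[failing assignments]
An assignment is \emph{stable} for a QCNF $\Psi$ if no clause of $\Psi$ is empty or unit under it. An \emph{$\exists$-extension} of $\pi$ is an assignment obtained by adding zero or more existential literals to $\pi$. We say that $\pi$ \emph{fails} in $\Psi$ if it has no stable $\exists$-extension.
\end{definition}

Whether $\pi$ fails depends only on $\Psi|_\pi$. Failure is preserved when we add clauses to $\Psi$ or existential literals to $\pi$.

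\begin{lemma}\label{lem:up}
If $\tau$ is a stable $\exists$-extension of $\pi$, then unit propagation from $\pi$ stays inside $\tau$ and meets no conflict. Hence $\pi$ fails if and only if unit propagation from $\pi$, in any order, meets a conflict. Otherwise propagation yields the least stable $\exists$-extension $\cl_\Psi(\pi)$.
\end{lemma}
\begin{proof}
The assignments $\pi$ and $\tau$ have the same universal literals. So a clause that is empty under $\pi$ is empty under $\tau$. A clause that is unit under $\pi$ with a literal $p\notin\tau$ is unit or empty under $\tau$. Both contradict stability, and the first claim follows by induction. The other claims follow because propagation that ends without a conflict ends in a stable $\exists$-extension.
\end{proof}

We now recall the steps that are discounted in~\cite{BB26}, together with a version that permits propagation in inner blocks.

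\begin{definition}[CDCL steps]\label{def:steps}
Let $\T$ be a trail in a QCDCL refutation, and let $\Psi$ be the current formula. Suppose that $Y$ is an existential block and that $\Pre$ is an initial segment of $\T$ which assigns all variables left of $Y$. Suppose also that the conflict analysis uses only antecedents of literals after $\Pre$, and that the next trail, if there is one, starts with $\Pre$. Then $\T$ is a \emph{CDCL step} if
\begin{enumerate}[label=(S\arabic*)]
\item the clauses of $\red(\Psi|_\Pre)$ that contain only variables of $Y$ form an unsatisfiable CNF, and
\item only variables of $Y$ are assigned after $\Pre$.
\end{enumerate}
It is a \emph{generalised CDCL step} if
\begin{enumerate}[label=(G\arabic*)]
\item no stable $\exists$-extension of $\Pre$ assigns all of $Y$, and
\item after $\Pre$, only variables of $Y$ are decided and only existential variables are assigned.
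\end{enumerate}
The total length of the CDCL steps of $\iota$ is denoted by $|\iota|_{\mathsf{CDCL}}$.
\end{definition}

Every CDCL step is a generalised CDCL step. Generalised steps still perform a propositional search. Deleting all universal literals from $\Psi|_\Pre$ gives an unsatisfiable CNF, and every propagation after $\Pre$ is an ordinary unit propagation in this CNF. Like (S1), condition (G1) can be checked with one SAT call.

The two notions agree for our purposes if early propagation cannot occur. The next definition extends this consequence of the XT-property to all prefixes.

\begin{definition}[layered formulas]
A QCNF is \emph{layered} if the following holds for $1\le i\le m$ and every clause $L$ derivable in long-distance Q-resolution: if $\lambda(L)>2i$, then $\red(L)^{\ge2i}$ has at least two literals.
\end{definition}

Let $\Phi^w$ arise from $\Phi$ by adding a new variable $w_i$ to $U_i$ for $1\le i\le m$, and adding the literals $w_1,\dots,w_m$ to every clause. For $\Sigma_3^b$ formulas this is the preprocessing of~\cite{BB26}. By induction on derivations, every derivable clause $L$ with $\lambda(L)>2i$ contains $w_i$. So $\Phi^w$ is layered.

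A formula with prefix $\exists X\forall U\exists T$ has the \emph{XT-property}~\cite{BB23,BBgauge} if every clause with a $T$-literal and no $U$-literal is a non-unit clause over $T$, and no two such clauses can be resolved. By induction, no new clause with a $T$-literal and no $U$-literal is derivable. These formulas are therefore layered too.

\begin{lemma}\label{lem:layered}
Consider a QCDCL refutation of a layered formula without cube learning. For $i\ge1$, no trail assigns a variable right of $U_i$ before it decides a variable of $U_i$. Moreover, a generalised CDCL step with no decision right of $Y$ is a CDCL step.
\end{lemma}
\begin{proof}
While only variables of level below $2i$ are assigned, no clause $L$ with $\lambda(L)>2i$ is unit or empty. This gives the first claim, and with it (S2). If (S1) were false, we could extend $\Pre$ by an assignment to the rest of $Y$ that satisfies all clauses without existential literals right of $Y$. The other clauses would be neither unit nor empty. The extension would thus be stable, contradicting (G1).
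\end{proof}

\section{CAQE vs QCDCL on arbitrary prefixes}\label{sec:sim}

We follow the two-player game through the slices of a refutation. The aim is to make more and more of its positions fail, until the empty assignment fails.

\begin{definition}[positions]
A \emph{position of level $q$} is a sequence of literals that assigns each variable of level at most $q$ once, in the order of the blocks. The empty position has level $-1$, and also level $0$ if $U_0$ is empty. A position, or an initial segment of one, is \emph{live} in $\Psi$ if none of its initial segments fails in $\Psi$. This includes the empty segment and the whole sequence. For a position $\rho$ of level $q$ put
\[
K(\rho):=\bigvee_{r\in N(\rho)}C_r^{\le q}.
\]
\end{definition}

Note that $\rho$ falsifies $K(\rho)$. We first check that QCDCL can reach every live position.

\begin{lemma}\label{lem:reach}
Let $\pi$ be live in $\Psi$. After a restart, decide the literals of $\pi$ in order, performing all propagations and skipping literals that are already true. This gives a trail $\T(\pi)$ without a conflict, and its set of literals is $\cl_\Psi(\pi)$.
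\end{lemma}
\begin{proof}
We use induction on the length. For the empty sequence this is Lemma~\ref{lem:up}. Let $\pi\ell$ be live. We claim that $\cl(\pi)\subseteq\cl(\pi\ell)$. If $\ell$ is existential, this follows from the minimality of $\cl(\pi)$. If $\ell$ is universal, then every literal propagated from $\pi$ is right of $\ell$. Its antecedent cannot contain the variable of $\ell$, because that variable would not be reduced. So the same propagations are possible from $\pi\ell$, which proves the claim.

In particular $\bar\ell\notin\cl(\pi)$. We decide $\ell$ unless it is already true, and propagate. By Lemma~\ref{lem:up} we stay inside $\cl(\pi\ell)$ and meet no conflict. By minimality we end with all of $\cl(\pi\ell)$.
\end{proof}

The next lemma makes a position fail when the universal player has a move against which all existential replies fail.

\begin{lemma}[rounds]\label{lem:round}
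Let $\rho$ be a position of level $2i-1$ that is live in the current formula $\Psi$. Let $\mu$ be an assignment to $U_i$, listed in some order, and let $Y=X_{i+1}$. If $\rho\mu$ is live, suppose that we are given a resolution refutation of length $s$ of a CNF $G$ over $Y$, where $\rho\mu\cup\neg E$ fails for every $E\in G$.

Then we can restart and add a \emph{round} of at most $s$ trails, or a single trail if $\rho\mu$ is not live, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item No trail decides a variable right of $Y$. All trails except the last are generalised CDCL steps for the block $Y$.
\item All trails start with $\T(\rho)$, and only antecedents of later literals are used. In particular, all pivots have level greater than $2i$, and $\rho$ satisfies no clause that is used or learned.
\item The last learned clause is empty under $\cl_\Psi(\rho)$. Hence $\rho$ fails after the round.
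\end{enumerate}
For $i=0$, the last trail can instead learn the empty clause. If $U_0$ is empty, it is then a generalised CDCL step as well.
\end{lemma}
\begin{proof}
First let $\rho\mu$ be live, and put $\Pre:=\T(\rho\mu)$. Every trail of the round will start with $\Pre$. We go through the refutation of $G$ and ensure for each of its clauses $D$ that $\rho\mu\cup\neg D$ fails. For axioms this is assumed.

Let $D$ be the resolvent of $D_1\ni y$ and $D_2\ni\bar y$. If $\rho\mu\cup\neg D$ already fails, we do nothing. Otherwise let $\tau$ be its least stable $\exists$-extension in the current formula. It contains $\Pre$, since it is also stable for $\Psi$. Starting from $\Pre$, we propagate and decide the unassigned literals of $\neg D$. By Lemma~\ref{lem:up} we arrive at $\tau$ without a conflict. The variable $y$ is unassigned, as otherwise $\tau$ would contain $\neg D_1$ or $\neg D_2$.

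We now decide $\bar y$. The trail then contains $\neg D_1$, so propagation meets a conflict. We resolve all literals propagated after $\bar y$ and learn a clause $L$. No literal of $L$ is true under $\tau$, and all its existential literals other than $y$ are false under $\tau$. Let $\tau'$ be a stable $\exists$-extension of $\rho\mu\cup\neg D$ in the new formula. Then $\tau\subseteq\tau'$. All variables left of $y$ are assigned, so $L$ is unit or empty under $\tau'$ unless $y\in\tau'$. But then $\tau'$ contains $\neg D_2$, which is impossible. Thus $\rho\mu\cup\neg D$ now fails.

We have used at most $s-1$ trails. They satisfy (G1), because every assignment to $Y$ falsifies a clause of $G$. The other conditions for generalised CDCL steps hold by construction. When $D$ is the empty clause, we obtain that $\rho\mu$ fails. The last trail of the round consists of $\Pre$ followed by propagation to a conflict.

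If $\rho\mu$ is not live, we use Lemma~\ref{lem:reach} to follow its longest live initial segment, which contains $\rho$. Deciding the next literal of $\mu$ and propagating gives a conflict. This is then the last and only trail.

In both cases, all decisions of the last trail after $\T(\rho)$ are universal. We resolve all literals propagated after $\T(\rho)$. The learned clause is not satisfied by $\T(\rho)$, and all its existential literals are falsified by $\T(\rho)$. It is therefore empty under every $\exists$-extension of $\cl_\Psi(\rho)$. This proves (ii) and (iii).

For $i=0$ the last trail has no existential decision at all. Resolving all propagated literals and reducing gives the empty clause. If $U_0$ is empty, Definition~\ref{def:steps} applies with the empty initial segment, because the empty assignment fails at this point.
\end{proof}

Exponentially many positions may lead to the same slice, and one round has to deal with all of them. This rests on the following invariant.

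\begin{definition}[closed clauses]
A clause $L$ is \emph{$q$-closed} if there is a set $R\subseteq\{1,\dots,k\}$ such that $L^{\le p}=\bigvee_{r\in R}C_r^{\le p}$ for $p=\min(q,\lambda(L))$.
\end{definition}

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Input clauses are $q$-closed for all $q$, and $q$-closed clauses are $q'$-closed for $q'<q$. Universal reduction and resolution over pivots of level greater than $q$ preserve $q$-closedness.
\item Let $\rho$ be a position of level $q$. If $L$ is $q$-closed, $\lambda(L)\ge q$, and $\rho$ does not satisfy $L$, then $L^{\le q}\subseteq K(\rho)$.
\item Let all clauses of $\Psi$ be $q$-closed. If $\rho,\rho'$ are live positions of level $q$ with $N(\rho)=N(\rho')$, then $\Psi|_\rho=\Psi|_{\rho'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the first two claims are immediate. Reduction changes neither $\lambda(L)$ nor $L^{\le\lambda(L)}$. In a resolution step both premises have $\lambda>q$, so the union of their sets $R$ works for the resolvent.

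In (ii), $\rho$ falsifies $C_r^{\le q}$ for all $r\in R$. Hence $R\subseteq N(\rho)$.

For (iii), let $L\in\Psi$ be a clause not satisfied by $\rho$. Then $\lambda(L)>q$, since otherwise $L$ would be empty under $\rho$. By (ii), $L^{\le q}\subseteq K(\rho)=K(\rho')$, so $\rho'$ does not satisfy $L$ either. The claim follows by symmetry.
\end{proof}

Now fix a \caqe{} refutation $\kappa$ and an order of the variables in each block. We attach positions to its slices and call them \emph{$\kappa$-positions}. The empty position is attached to the root. If $\rho$ is attached to a universal slice, we attach $\rho\alpha_g$ to $\Sl_g$. If $\rho$ is attached to a non-propositional existential slice, we attach $\rho\alpha_h$ to $\Sl_h$ for every \emph{canonical} index $h$, meaning that $P_h=N(\rho\alpha_h)$. By induction, a slice to which $\rho$ is attached is a refutation slice with index set $N(\rho)$.

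The following form of the coverage lemma of~\cite{BB26} shows that canonical indices suffice.

\begin{lemma}\label{lem:cover}
Let $\rho$ be attached to a non-propositional existential slice $\Sl$ with first block $Y$. Then every clause of $G(\Sl)$ contains $E_h=K(\rho\alpha_h)|_Y$ for some canonical $h$.
\end{lemma}
\begin{proof}
Consider a clause $E_a$. There are assignments $\sigma\in\langle Y\rangle$ with $N(\rho\sigma)\subseteq P_a$, for example $\alpha_a$. Choose one for which $N(\rho\sigma)$ is inclusion-minimal. It falsifies some clause $E_h$ of $G(\Sl)$. Therefore
\[
N(\rho\alpha_h)\subseteq P_h\subseteq N(\rho\sigma)\subseteq P_a.
\]
By minimality the first two inclusions are equalities. So $h$ is canonical and $E_h\subseteq E_a$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\kappa$ be a \caqe{} refutation of an arbitrary QCNF $\Phi$ with $n$ variables. Let $s$ be such that every formula $G(\Sl)$ of $\kappa$ has a resolution refutation of length at most $s$. Then $\Phi$ has a QCDCL refutation $\iota$ without cube learning such that
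\begin{enumerate}[label=(\roman*)]
\item all but at most $|\kappa|_\forall$ trails are generalised CDCL steps,
\item if $\Phi$ is layered, all but at most $|\kappa|_\forall$ trails are CDCL steps, and
\item $|\iota|\le ns|\kappa|$.
\end{enumerate}
Moreover, $\iota$ can be computed in polynomial time from $\kappa$ and the refutations of the formulas $G(\Sl)$.
\end{theorem}
\begin{proof}
We proceed in stages $i=m,m-1,\dots,0$, and stop as soon as the empty clause is learned. In stage $i\ge1$ we repeat the following while some $\kappa$-position $\rho$ of level $2i-1$ is live. Let $\mu$ be the last assignment of its universal slice, and let $\Sl$ be the slice to which $\rho\mu$ is attached. We perform a round for $\rho$ and $\mu$ with $G=G(\Sl)$.

In stage $0$ we do the same for the empty position and learn the empty clause. If the empty position already fails, a single trail without decisions learns the empty clause. For $U_0=\emptyset$ this trail is again a generalised CDCL step.

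For $i\ge1$, all pivots up to the end of stage $i$ have level greater than $2i$. By Lemma~\ref{lem:closed}(i), all clauses are therefore $2i$-closed until then.

\emph{The hypothesis of Lemma~\ref{lem:round} holds.} Let $\rho\mu$ be live, and put $Y=X_{i+1}$. If $i=m$, then $G(\Sl)=\Phi|_{\rho\mu}$. For $E\in G(\Sl)$, the assignment $\rho\mu\cup\neg E$ falsifies an input clause and so fails.

Let $i<m$, and let $\Psi'$ be the formula at the end of stage $i+1$. By Lemma~\ref{lem:cover}, it suffices to show that $\rho\mu\cup\neg E_h$ fails in $\Psi'$ for each canonical $h$. The position $\rho\mu$ is live in $\Psi'$, since it is live in the larger current formula. The $\kappa$-position $\rho\mu\alpha_h$ is not live in $\Psi'$, since stage $i+1$ has ended. As $\alpha_h$ is existential, $\rho\mu\alpha_h$ fails in $\Psi'$.

Suppose that $\rho\mu\cup\neg E_h$ has a stable $\exists$-extension $\tau$ in $\Psi'$. Obtain $\tau'$ from $\tau$ by replacing its $Y$-part with $\alpha_h$. Let $L\in\Psi'$ be a clause not satisfied by $\tau'$. Since $\rho\mu$ does not fail, we have $\lambda(L)\ge2i+1$. Lemma~\ref{lem:closed}(ii), applied to $\rho\mu\alpha_h$, gives $L|_Y\subseteq E_h$. Thus $\tau$ and $\tau'$ agree on all variables of $L$, and $L$ is neither unit nor empty under $\tau'$. So $\tau'$ is a stable $\exists$-extension of $\rho\mu\alpha_h$, a contradiction.

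\emph{Each universal slice causes at most one round.} This is clear in stage $0$. Suppose that a round for $\rho$ in stage $i\ge1$ turns $\Psi$ into $\Psi^+$, and that a position $\rho'$ attached to the same slice is live in $\Psi^+$. Then both positions are live in $\Psi$, and $\Psi|_\rho=\Psi|_{\rho'}$ by Lemma~\ref{lem:closed}(iii).

Every clause $L\in\Psi$ used in the round is not satisfied by the live position $\rho$, so $\lambda(L)>2i-1$. By Lemma~\ref{lem:closed}(ii),
\[
L^{\le2i-1}\subseteq K(\rho)=K(\rho').
\]
The learned clauses inherit this inclusion, and so neither position satisfies them. Hence $\Psi^+|_\rho=\Psi^+|_{\rho'}$. Since $\rho$ fails in $\Psi^+$, so does $\rho'$. This is a contradiction.

\emph{The bounds.} There are at most $|\kappa|_\forall$ rounds, plus stage $0$ if $U_0$ is empty. In the latter case stage $0$ consists of generalised CDCL steps only. Lemma~\ref{lem:round}(i) now gives (i), and Lemma~\ref{lem:layered} gives (ii). Altogether there are at most $|\kappa|$ rounds, each with at most $s$ trails of length at most $n$. This gives (iii).

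For the time bound, failure can be tested by unit propagation. To find a live $\kappa$-position of level $2i-1$, we go through $\kappa$ from the root and store one live position for each slice that has one. This is enough by Lemma~\ref{lem:closed}(iii): if $\rho$ and $\rho'$ are live and attached to the same slice, then $\rho\alpha$ is live exactly when $\rho'\alpha$ is.
\end{proof}

\begin{corollary}\label{cor:guard}
If $\kappa$ is a \caqe{} refutation of an arbitrary QCNF $\Phi$, then $\Phi^w$ has a QCDCL refutation $\iota$ with $|\iota|-|\iota|_{\mathsf{CDCL}}\le(n+m)\,|\kappa|_\forall$.
\end{corollary}
\begin{proof}
Keep only the last entry of each universal refutation slice. In the blocks $U_i$ with $i\ge1$, extend its assignment by $\bar w_i$. The index sets and SAT calls are unchanged, so we obtain a refutation of the layered formula $\Phi^w$. Now apply Theorem~\ref{thm:main}(ii).
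\end{proof}

The simulation is strict even without cube learning. The formulas $\mathtt{Copy}_n$ have the prefix $\exists x_1,\dots,x_n\forall u_1,\dots,u_n\exists t_1,\dots,t_n$ and the clauses $x_i\vee u_i\vee t_i$, $\bar x_i\vee\bar u_i\vee t_i$ and $(\bar t_i)$. They require \caqe{} refutations of size $2^n$~\cite{BB26}. QCDCL refutes them with the single trail that propagates $\bar t_1$ and $x_1$.

Positions also give a direct translation into \qresnp, in the manner of Tentrup's translation of \farpr{} into Q-resolution~\cite{Ten17}.

\begin{proposition}\label{prop:qres}
Every \caqe{} refutation $\kappa$ can be transformed in polynomial time into a \qresnp{} refutation with at most $|\kappa|+k$ clauses.
\end{proposition}
\begin{proof}
For each slice with an attached position $\rho$, we derive a subclause of $K(\rho)$ in one step. The clause $K(\rho)$ depends only on the slice. It is not a tautology, because $\rho$ falsifies it.

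For a propositional slice, the oracle rule derives $K(\rho)$ from the clauses $C_r$ with $r\in N(\rho)$. For a universal slice, we reduce the clause derived for $\Sl_g$. For any other slice, the clauses derived for canonical indices $h$ are subclauses of $K(\rho)\vee E_h$. These clauses $E_h$ are jointly unsatisfiable by Lemma~\ref{lem:cover}, so the oracle rule derives $K(\rho)$. At the root, $K(\rho)$ is empty.
\end{proof}

\section{QCDCL vs \farpr: switching clauses off}\label{sec:sel}

A line of \farpr{} may omit clauses that are still unsatisfied, and it may be reused in other contexts. This corresponds to failed assumptions and reuse of refinements. QCDCL cannot ignore a clause, but we can give the universal player the means to switch it off.

Let $\Phi^{\mathrm{sel}}$ arise from $\Phi$ by adding new variables $w_{i,r}$ to $U_i$, for $0\le i\le m$ and $1\le r\le k$, and adding $w_{0,r}\vee\dots\vee w_{m,r}$ to $C_r$. Every derivable clause $L$ with $\lambda(L)>2i$ contains some $w_{i,r}$. In particular, $\Phi^{\mathrm{sel}}$ is layered.

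\begin{theorem}\label{thm:sel}
If $\Phi$ has a \farpr{} refutation with $z$ lines, then $\Phi^{\mathrm{sel}}$ has a QCDCL refutation in which all but at most $z$ trails are CDCL steps.
\end{theorem}
\begin{proof}
In this proof $C_r$ denotes the modified clause. We maintain that every clause $L$ has a set $R(L)$ with
\begin{equation}\label{eq:inv}
L^{<\lambda(L)}=\bigvee_{r\in R(L)}C_r^{<\lambda(L)}.
\end{equation}

If the empty position fails, one trail finishes the refutation. Otherwise we search for a round as follows. We keep a line $P^{2i-1}$ and a live position $\rho$ of the same level with $P\subseteq N(\rho)$. We start with the last line and the empty position.

Let $\mu\in\langle U_i\rangle$ first set $w_{i,r}=1$ for all $r\notin P$, and then falsify all $U_i$-literals of the clauses $C_r$ with $r\in P$. This is possible by the condition of the reduction rule. Suppose that $\rho\mu\sigma$ is live for some $\sigma\in\langle X_{i+1}\rangle$. The resolution step that derives $P^{2i}$ has a premise $P_h^{2i+1}$ whose clause is falsified by $\sigma$. Thus $P_h\subseteq N(\rho\mu\sigma)$. We have $i<m$, as otherwise a live position would falsify an input clause. We continue the search with $P_h^{2i+1}$ and $\rho\mu\sigma$.

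Eventually no such $\sigma$ exists. Then Lemma~\ref{lem:round} applies to $\rho$ and $\mu$, where $G$ consists of all clauses that contain each variable of $X_{i+1}$ exactly once. We perform this round. If $i=0$, we learn the empty clause and are done, so let $i\ge1$.

Every clause $L$ used in the round has $\lambda(L)=2i+1$, because $\rho$ is live and the formula is layered. All pivots lie in $X_{i+1}$, so~\eqref{eq:inv} is preserved by taking unions of the sets $R(L)$.

Nothing is propagated and no conflict occurs while the literals $w_{i,r}$ with $r\notin P$ are being decided. Indeed, each unsatisfied clause then contains an unassigned $w_{i,r'}$ and an unassigned existential literal right of it. Therefore no clause $L$ used in the round contains $w_{i,r}$ with $r\notin P$. By~\eqref{eq:inv}, this means $R(L)\subseteq P$.

By Lemma~\ref{lem:layered} we have $\cl(\rho)=\rho$ at the start of the round. The last learned clause is thus a subclause of $\bigvee_{r\in P}C_r^{\le2i-1}$. From now on, every position $\rho'$ of level $2i-1$ with $P\subseteq N(\rho')$ fails. So when we repeat the search, the line $P^{2i-1}$ is never chosen again. Each line therefore accounts for at most one trail that is not a CDCL step.
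\end{proof}

\section{Limits of the simulation}\label{sec:limits}

Our first two separations force QCDCL to eliminate the inner block before it resolves over the outer one. This follows the lower bound method based on the XT-property~\cite{BB23,BBgauge}.

\begin{lemma}\label{lem:entry}
Let $\Phi$ be a layered QCNF with prefix $\exists X\forall u\exists T$ in which every assignment in $\langle X\cup\{u\}\rangle$ fails. Then a QCDCL refutation $\iota$ of $\Phi$ learns no cube and decides no variable of $T$. Moreover, there is a resolution refutation with at most $|\iota|$ resolution steps in which each axiom is
\begin{itemize}
\item the $X$-part of an input clause without $T$-literals, or
\item an \emph{entry clause} $\bigvee_{r\in R}C_r|_X$. Here $\bigwedge_{r\in R}C_r|_T$ is unsatisfiable, each $C_r$ with $r\in R$ is used in some conflict analysis, and the entry clause is falsified by a trail of $\iota$ that assigns $u$.
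\end{itemize}
\end{lemma}
\begin{proof}
A total assignment satisfying the matrix would be stable. So there is none, and no cube is learned. By Lemma~\ref{lem:layered}, variables of $T$ are assigned only after $X$ and $u$. A decision at that point would require a stable assignment. Hence the $T$-literals of each trail are propagated and come last.

Conflict analysis therefore removes all $T$-literals before it uses a pivot in $X$, and antecedents of $X$-literals have no $T$-literals. By induction, every clause with a $T$-literal is derived from input clauses using only pivots in $T$. If a resolution step removes the last $T$-literal, the $X$-part of its result is thus an entry clause. The steps with pivots in $X$ form the required refutation. Each of them corresponds to a propagated literal of a trail.
\end{proof}

\subsection{Optimality of the bound and failed assumptions}

As in the trapdoor formulas of~\cite{BB23}, we hide an easy contradiction behind conflicts that QCDCL cannot avoid.

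\begin{definition}
For $n\ge1$, the QCNF $\mathtt{Trap}_n$ has the prefix $\exists x_1,\dots,x_n\,\forall u\,\exists t_1,\dots,t_n,y,z$. For $1\le i\le n$ and $\tilde u\in\{u,\bar u\}$ it contains the clauses
\[
x_i\vee\tilde u\vee t_i,\qquad \bar x_i\vee\tilde u\vee t_i,\qquad \tilde u\vee\bar t_1\vee\dots\vee\bar t_n.
\]
It also contains $u\vee y\vee z$, $u\vee y\vee\bar z$, $u\vee\bar y\vee z$ and $u\vee\bar y\vee\bar z$.
\end{definition}

\begin{theorem}\label{thm:trap}
$\mathtt{Trap}_n$ has the XT-property, a \farpr{} refutation of constant size, and a \caqe{} refutation $\kappa$ with $|\kappa|_\forall=2^n$. Every QCDCL refutation of it has at least $2^n$ trails that are not generalised CDCL steps.
\end{theorem}
\begin{proof}
The XT-property holds because every clause contains $u$ or $\bar u$. The last four clauses give the \farpr{} refutation. For $\kappa$, list all $\sigma\in\langle X\rangle$ with the pairwise incomparable sets $N(\sigma)$, and answer each with $\bar u$.

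Under any assignment to $X$ and $u$, propagating the $t_i$ gives a conflict. So Lemma~\ref{lem:entry} applies. As no variable of the last block is decided, induction shows that $y$ and $z$ are never assigned and that their four clauses are never used.

An entry clause must mention every $x_i$. Otherwise its $T$-parts would be satisfied by setting $t_i=0$ and all other $t_j=1$. Each entry clause is therefore the negation of a total assignment to $X$. The entry clauses are jointly unsatisfiable, so every $\sigma\in\langle X\rangle$ occurs in a trail that assigns $u$.

Take the last such trail for $\sigma$, and suppose that it is a generalised CDCL step. By (G2), its segment $\Pre$ assigns $u$ and hence contains $\sigma$. The next trail would start with $\Pre$, so this must be the final trail. But its conflict analysis uses only pivots in $T$. It therefore yields an earlier learned clause, a clause with a $T$-literal, or an entry clause. None of these is empty, a contradiction.
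\end{proof}

Thus the bound $|\kappa|_\forall$ in Theorem~\ref{thm:main} is attained for both notions of CDCL steps, and the XT-property cannot replace the preprocessing in Theorem~\ref{thm:sel}.

\subsection{The power of the auxiliary variables}

Theorem~\ref{thm:main}(iii) refers to refutations of $G(\Sl)$ rather than of~\eqref{eq:call}. We show that this is necessary. The variables $b_r$ can abbreviate conjunctions, and conjunctions are known to shorten resolution refutations of suitable substituted formulas exponentially~\cite{SBI04}. We construct such a formula and then arrange for it to appear inside a SAT call of \caqe.

We use the following result of Bonet and Galesi~\cite{BG01}. There are unsatisfiable 3-CNFs $F_n$ of size $n^{O(1)}$ that have resolution refutations of length $n^{O(1)}$, while each of their resolution refutations contains a clause with $\Omega(n)$ literals.

For every literal $\ell$ over the variables of $F_n$, take a \emph{group} of four new variables $x_{\ell,c,d}$ with $c,d\in\{1,2\}$. Define the clauses
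\[
A_{\ell,c}:=\bar x_{\ell,c,1}\vee\bar x_{\ell,c,2},\qquad
A_{D,f}:=\bigvee_{\ell\in D}\ \bigvee_{c=1}^{2}x_{\ell,c,f(\ell,c)}
\]
for $D\in F_n$ and $f\colon D\times\{1,2\}\to\{1,2\}$. We also number these clauses as $A_1,\dots,A_p$. The \emph{bad} index sets are the singletons $\{(D,f)\}$ and the pairs $\{(\ell,c),(\bar\ell,c')\}$. Put
\[
G_n:=\bigwedge_{P\text{ bad}}\ \bigvee_{r\in P}A_r,\qquad
G_n^B:=\bigwedge_{r=1}^p(A_r\vee b_r)\wedge\bigwedge_{P\text{ bad}}\ \bigvee_{r\in P}\bar b_r.
\]

\begin{lemma}\label{lem:lift}
$G_n^B$ has a resolution refutation of length $n^{O(1)}$. The CNF $G_n$ is unsatisfiable and requires resolution refutations of length $2^{\Omega(n)}$.
\end{lemma}
\begin{proof}
For a clause $D$ over the variables of $F_n$, let $D^b:=\bigvee_{\ell\in D}(b_{\ell,1}\vee b_{\ell,2})$. We derive a subclause of $D^b$ for every clause $D$ of a short refutation of $F_n$.

For $D\in F_n$, first derive all clauses $A_{D,f}$. Together with the clauses $A_{\ell,c}\vee b_{\ell,c}$ for $\ell\in D$, they entail $D^b$. Indeed, if $D^b$ is false, each of the pairs $x_{\ell,c,1},x_{\ell,c,2}$ contains a false variable, and so some $A_{D,f}$ is false. This entailment involves a constant number of variables and thus takes a constant number of steps. A resolution step over $\ell$ is simulated in at most six steps, using the four clauses $\bar b_{\ell,c}\vee\bar b_{\bar\ell,c'}$. This refutes $G_n^B$. A model of $G_n$ would extend to a model of $G_n^B$, so $G_n$ is unsatisfiable.

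The lower bound is the usual random restriction argument for substituted formulas (cf.~\cite{Ben09}). Independently for each $\ell$, choose $(c,d)\in\{1,2\}^2$ uniformly and substitute
\[
x_{\ell,c,d}\mapsto\ell,\qquad x_{\ell,c,3-d}\mapsto1,\qquad x_{\ell,3-c,1},\,x_{\ell,3-c,2}\mapsto0.
\]
Every clause of $G_n$ becomes true, a tautology, or a clause of $F_n$. Resolution is closed under such substitutions. So every refutation of $G_n$ has a clause whose image is not set to true and has at least $W=\Omega(n)$ literals. This clause mentions at least $W$ groups.

Each group mentioned by a fixed clause sets it to true with probability at least $1/4$, independently. By the union bound, the refutation has length at least $(4/3)^W$.
\end{proof}

\begin{theorem}\label{thm:aux}
There are false $\Sigma_3^b$ QCNFs $\Phi_n$ of size $n^{O(1)}$ with \caqe{} refutations of full size $n^{O(1)}$ that require size $2^{\Omega(n)}$ in both QCDCL and \farpr{} when nothing is discounted.
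\end{theorem}
\begin{proof}
\emph{The formulas.} Let $X$ consist of the variables of $G_n$ and new variables $s_1,\dots,s_p,e$. Put $A_r':=A_r\vee\bar s_r\vee e$. Let $H$ be the assignment that sets all $s_r=1$ and $e=0$. For a bad set $P$, let $\Gamma_P$ set $s_r=1$ for $r\in P$, set the other $s_r$ and $e$ to $0$, and falsify all $A_r$ with $r\in P$.

These assignments have pairwise different values on $s_1,\dots,s_p$. Build a decision tree that queries $s_1,\dots,s_p$, and then the remaining variables of the matching assignment, with $e$ last. A branch stops as soon as it contradicts $H$ and all $\Gamma_P$. The tree has polynomial size. Its leaves are $H$, the $\Gamma_P$, and \emph{side leaves}. No side leaf sets $e=0$. A \emph{side clause} is the negation of a side leaf.

The formula $\Phi_n$ has the prefix $\exists X\,\forall u\,\exists t_0,\dots,t_p$. It consists of all side clauses and the clauses
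\[
A_r'\vee t_0\vee t_r,\qquad \tilde u\vee\bar t_0,\qquad \tilde u\vee\bigvee_{r\in P}\bar t_r
\]
for $1\le r\le p$, $\tilde u\in\{u,\bar u\}$ and bad sets $P$.

Every assignment to $X$ falsifies a side clause, or all $A_r'$ with $r$ in some bad set. For extensions of $H$ this holds because $G_n$ is unsatisfiable. Consequently every assignment to $X\cup\{u\}$ fails, and $\Phi_n$ is false.

By induction on derivations, a derivable clause with a $T$-literal either contains $u$ or $\bar u$, or has at least two $T$-literals, all of them positive. So $\Phi_n$ is layered, and Lemma~\ref{lem:entry} applies.

\emph{The upper bound.} In the root slice, list one total assignment $\alpha$ for each leaf other than $H$, together with the set $N(\alpha)$. For side leaves choose $e=1$. Apart from the clauses without $X$-literals, $N(\alpha)$ contains exactly one side clause, or exactly the clauses $A_r'\vee t_0\vee t_r$ with $r$ in one bad set. These sets are pairwise incomparable, so the list is legal. After the answer $\bar u$, each remaining CNF is refuted by unit resolution.

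It remains to refute~\eqref{eq:call}. Clauses without $X$-literals give unit clauses on their auxiliary variables, which we resolve away. We then derive every side clause, and for every bad $P$ the clause $\bigvee_{r\in P}A_r'$, which is falsified by $\Gamma_P$. Under the restriction $H$, the available clauses include $G_n^B$. Lemma~\ref{lem:lift} therefore gives a short derivation of a clause falsified by $H$. Now every leaf falsifies a derived clause, and resolving along the tree completes the refutation.

\emph{The lower bounds.} Consider a set of clauses of $\Phi_n$ whose $T$-parts are jointly unsatisfiable. It contains a side clause, or the clauses $A_r'\vee t_0\vee t_r$ for all $r$ in a bad set. Otherwise we could satisfy the $T$-parts by setting $t_0=0$, and $t_r=1$ exactly when $A_r'\vee t_0\vee t_r$ is present. After restriction by $H$, the union of its $X$-parts is thus satisfied or contains a clause of $G_n$.

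By Lemma~\ref{lem:lift}, a resolution refutation from such unions needs $2^{\Omega(n)}$ steps. A QCDCL refutation yields such a refutation by Lemma~\ref{lem:entry}. A \farpr{} refutation contains one in its resolution step for the block $X$.
\end{proof}

\subsection{True formulas}

For true formulas we combine the completion principle~\cite{JM15exp} with Janota's counting argument for initial cubes~\cite{Jan17}.

\begin{theorem}\label{thm:true}
The QCNF
\[
\forall x_{11},\dots,x_{nn}\,\exists t\cdot\bigwedge_{i=1}^n(x_{i1}\vee\dots\vee x_{in}\vee t)\wedge\bigwedge_{j=1}^n(\bar x_{1j}\vee\dots\vee\bar x_{nj}\vee\bar t)
\]
has a \caqe{} verification of size $4$ and full size $O(n^2)$. Every QCDCL verification of it has at least $2^n$ trails that satisfy the matrix.
\end{theorem}
\begin{proof}
The root slice lists the all-zero and the all-one assignment. They leave the satisfiable formulas $(t)$ and $(\bar t)$. Write $b_i$ and $b_j'$ for the auxiliary variables of the row and column clauses. Formula~\eqref{eq:call2} consists of $\bigvee_ib_i$, $\bigvee_jb_j'$, and the clauses $\bar x_{ij}\vee\bar b_i$ and $x_{ij}\vee\bar b_j'$. We derive all clauses $\bar b_i\vee\bar b_j'$, then all $\bar b_i$, and then the empty clause. This takes $O(n^2)$ steps.

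A cube that satisfies the matrix must satisfy all row clauses or all column clauses by universal literals. So it has at least $n$ universal literals. Reduction removes $t$, and all further steps are propositional. The reduced initial cubes must therefore cover all universal assignments. Each covers at most a fraction $2^{-n}$ of them, and each requires its own trail.
\end{proof}

\section{Conclusion}\label{sec:concl}

The simulation of the core of CAQE by QCDCL on false formulas does not depend on the number of quantifier alternations. Preprocessing is needed only to keep the discounted steps inside one block. Our separations identify three ways in which clausal abstraction can nevertheless gain an exponential advantage. It can discard irrelevant clauses, its SAT solvers can use the auxiliary variables as abbreviations, and it can verify true formulas without enumerating cubes.

Two questions remain. First, does Theorem~\ref{thm:main}(ii) hold with a polynomial bound for formulas that are not layered? By part (iii), a counterexample would need SAT calls that are hard for resolution. Second, our refutations choose freely where conflict analysis stops. It would be interesting to obtain the simulation with a fixed asserting learning scheme.

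\begin{thebibliography}{99}
\bibitem{AFT11} A.~Atserias, J.~K.~Fichte and M.~Thurley. Clause-learning algorithms with many restarts and bounded-width resolution. \emph{J.\ Artif.\ Intell.\ Res.} 40, 2011.
\bibitem{Ben09} E.~Ben-Sasson. Size-space tradeoffs for resolution. \emph{SIAM J.\ Comput.} 38(6), 2009.
\bibitem{BBMP23} O.~Beyersdorff, J.~Blinkhorn, M.~Mahajan and T.~Peitl. Hardness characterisations and size-width lower bounds for QBF resolution. \emph{ACM Trans.\ Comput.\ Log.} 24(2), 2023.
\bibitem{BB23} O.~Beyersdorff and B.~B\"ohm. Understanding the relative strength of QBF CDCL solvers and QBF resolution. \emph{Log.\ Methods Comput.\ Sci.} 19(2), 2023.
\bibitem{BHP20} O.~Beyersdorff, L.~Hinde and J.~Pich. Reasons for hardness in QBF proof systems. \emph{ACM Trans.\ Comput.\ Theory} 12(2), 2020.
\bibitem{BBgauge} B.~B\"ohm and O.~Beyersdorff. Lower bounds for QCDCL via formula gauge. \emph{J.\ Autom.\ Reason.} 67, 2023.
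\bibitem{BB26} B.~B\"ohm and O.~Beyersdorff. Towards understanding the complexity of CAQE: a proof-theoretic analysis of its core procedure. arXiv:2611.19613, 2026. Preliminary version in \emph{SAT 2026}.
\bibitem{BG01} M.~L.~Bonet and N.~Galesi. Optimality of size-width tradeoffs for resolution. \emph{Comput.\ Complexity} 10(4), 2001.
\bibitem{Jan17} M.~Janota. An Achilles' heel of term-resolution. arXiv:1704.01071, 2017.
\bibitem{JM15exp} M.~Janota and J.~Marques-Silva. Expansion-based QBF solving versus Q-resolution. \emph{Theor.\ Comput.\ Sci.} 577, 2015.
\bibitem{JM15sel} M.~Janota and J.~Marques-Silva. Solving QBF by clause selection. \emph{IJCAI 2015}.
\bibitem{PD11} K.~Pipatsrisawat and A.~Darwiche. On the power of clause-learning SAT solvers as resolution engines. \emph{Artif.\ Intell.} 175(2), 2011.
\bibitem{RT15} M.~N.~Rabe and L.~Tentrup. CAQE: a certifying QBF solver. \emph{FMCAD 2015}.
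\bibitem{SBI04} N.~Segerlind, S.~Buss and R.~Impagliazzo. A switching lemma for small restrictions and lower bounds for $k$-DNF resolution. \emph{SIAM J.\ Comput.} 33(5), 2004.
\bibitem{Ten17} L.~Tentrup. On expansion and resolution in CEGAR based QBF solving. \emph{CAV 2017}. arXiv:1803.09559.
\bibitem{ZM02} L.~Zhang and S.~Malik. Conflict driven learning in a quantified Boolean satisfiability solver. \emph{ICCAD 2002}.
\end{thebibliography}

\end{document}
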